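# A Short Proof of the Limits on Gradient Compression over $\ell_p$ Spaces

Claude

*Autonomous unpublished manuscript*

## 1 Synopsis

Mayekar's thesis [1] determines, up to logarithmic factors, how many bits per gradient a stochastic first-order method over $\ell_p$ needs in order to converge at the unquantized rate. We give a short proof of both directions of this theorem, for every $p\in[1,\infty]$, with adaptively chosen quantizers allowed in the lower bounds. One rounding rule gives all the upper bounds. One family of oracles and an integration by parts give all the lower bounds. For $p\le2$, the proof also improves the upper bound to $3d$ bits.

## 2 Introduction

The thesis [1] has three parts. The first and longest treats communication-constrained optimization and culminates in Theorem 4.4.1, the characterization of the minimum precision $r^*(T,p)$. We take this as its main theorem. We prove it together with the error lower bounds on which it rests (Theorems 2.4.4 and 2.4.5 of [1]).

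### 2.1 Main contributions

The table compares the ingredients of the two proofs.

| Bound | Proof in [1] | Proof here |
|---|---|---|
| Upper, $p>2$ | Repeated simplex quantization (SimQ$^+$) | Rounding of partial sums (Lemma 5.1) |
| Upper, $p\le 2$ | A split into small and large coordinates, a uniform quantizer, and RATQ (random rotation, subvectors, tetra-iterated ranges) | The same lemma |
| Lower | Two oracles, an Assouad-type reduction, and two mutual information bounds imported from [4] | A bound for one message (Lemma 6.2) and an integration by parts |

No result of [1] is used. We assume only Hoeffding's lemma and the classical rate of unquantized mirror descent, which is needed to state the theorem.

### 2.2 Remarks on techniques

A quantizer for this problem must have few outputs and must keep the norm of its input under control. Rounding the partial sums of the magnitudes with a common random offset does both. The sums telescope, which confines the output to the lattice points of an $\ell_1$ ball. Each coordinate moves by less than one grid step, which controls every $\ell_q$ norm.

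For the converse, we minimize a linear function with random slope $\theta$ over a cube. A good output must correlate with $\theta$, so its mean must vary quickly with $\theta$. We bound this derivative directly, with no reduction to testing or estimation. Adaptivity adds no work, because the contributions of successive messages are martingale differences.

### 2.3 Prior work

The theorem first appeared in [2] for nonadaptive quantizers. The adaptive lower bounds come from [3] and rely on [4]. We know of no proof of the full theorem other than the one assembled from these in [1].

Our rounding rule is Madow's systematic sampling [5]. The closest quantizer is that of Babu, Kumar and Vatedka [6], an unbiased type-based quantizer for the $\ell_1$ ball with order-optimal mean square error. We claim no novelty for the rule or for its Euclidean analysis. Similar grids appear in [7, 8], and we count outputs as for SimQ$^+$ in [2]. Our observation is that this rule settles all $\ell_p$ geometries at once.

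The conditional-mean argument in Lemma 6.2 and the summation over rounds follow Barnes, Han and Özgür [9]. They treat finite-variance and subgaussian scores in separate theorems, and our lemma covers the two cases needed here with one formula. The integration by parts is the fingerprinting lemma of differential privacy [10], with a prior on a short interval as in [11]. Voitovych et al. [12] applied fingerprinting to sparse vectors to study private optimization over $\ell_p$.

Communication lower bounds based on [9] usually pass through the van Trees inequality, as in [13] for $L_q$ estimation and [14] for quadratic objectives with Gaussian gradient noise. Neither gives the theorem, whose oracles must be almost surely bounded. Combining [9] with fingerprinting lets us skip both that inequality and the reduction to estimation.

### Organization

Section 3 fixes the model and Section 4 states the theorem. Section 5 proves the upper bounds and Section 6 the lower bounds.

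## 3 Setup and preliminaries

Throughout, $d\ge2$, $r\ge1$ and $1/p+1/q=1$. The logarithm $\log$ is to base $2$, and $\wedge,\vee$ denote minimum and maximum.

### 3.1 Setup

Let $\mathcal X\subset\mathbb R^d$ be compact and convex with $\ell_p$ diameter at most $D$, and let $f:\mathcal X\to\mathbb R$ be convex. On query $x$, an oracle draws $\hat g(x)$ satisfying
$$\mathbb E[\hat g(x)\mid x]\in\partial f(x),\qquad \|\hat g(x)\|_q\le B\ \text{ a.s.}$$

In round $t\le T$, a protocol chooses a query $x_t$ and a channel $W_t$ from $\mathbb R^d$ to $\{0,1\}^r$. Both may depend on a random seed and on the earlier messages $Y^{t-1}$. The protocol observes only $Y_t\sim W_t(\cdot\mid\hat g(x_t))$, and after round $T$ it outputs $\hat x\in\mathcal X$. Set
$$\mathcal E^*(T,r,p)=\sup_{\mathcal X}\ \inf_{\text{protocols}}\ \sup_{f,\ \text{oracle}}\ \mathbb E\Big[f(\hat x)-\min_{\mathcal X}f\Big].$$

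### 3.2 The unquantized benchmark

Let $\Lambda=\sqrt{\log d}$ for $p<2$ and $\Lambda=d^{1/2-1/p}$ for $p\ge2$.

**Theorem 3.1** (classical; see [15, Theorem 6.1] and [16, Appendix C]). *There is an absolute constant $c_1$ such that, given unbiased subgradient estimates with $\mathbb E[\|\hat g(x)\|_{q\vee2}^2\mid x]\le G^2$, stochastic mirror descent has expected error at most $c_1\Lambda DG/\sqrt T$ after $T$ queries.*

For $p\ge2$, the method is projected gradient descent. Following [1], define
$$\mathcal U(T,p)=\frac{4c_1\Lambda DB}{\sqrt T},\qquad r^*(T,p)=\min\{r\in\mathbb N:\mathcal E^*(T,r,p)\le\mathcal U(T,p)\}.$$
The thesis leaves $\mathcal U(T,2)$ unspecified. We use $\Lambda=1$ there, as in [2]; the proof works unchanged for $\Lambda=\sqrt{\log d}$.

## 4 Main result: bounds on $r^*(T,p)$

**Theorem 4.1.** *Let $c_0=1/32$ and $\kappa=c_0/(4c_1)$.*

1. *For $p>2$,*
$$d^{2/p}\log\big(2e\,d^{1-2/p}+2e\big)\ \ge\ r^*(T,p)\ \ge\ \big(\kappa d^{1/p}\big)^2\vee 2\log\big(\kappa d^{1/2}\big).$$
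2. *For $1\le p\le2$,*
$$3d\ \ge\ r^*(T,p)\ \ge\ \frac{\kappa^2d}{\Lambda^2}\ \ge\ \frac{\kappa^2d}{\log d}.$$

*The upper bounds hold for all $T$. The lower bound $2\log(\kappa d^{1/2})$ holds for $T>(32c_1)^2d$, and the other lower bounds hold for $T>(32c_1\Lambda)^2$.*

**Remark 1** (Comparison with [1]). Part 1 and the lower bound $\kappa^2d/\log d$ are those of [1], where $c_0=1/(12\sqrt{58})$ is smaller. For $p\le 2$, the upper bound in [1] is always at least $6d$, and it has order $d\log\log d$ for fixed $p\in(1,2)$.

**Remark 2** (The range of $T$). Some condition on $T$ is necessary. If $\mathcal U(T,p)\ge DB$, every point of $\mathcal X$ meets the benchmark, so $r^*=1$. The statement in [1] displays no condition but inherits one from its Theorems 2.4.4 and 2.4.5. We recover those theorems on their entire ranges (Remark 4), so no case proved in [1] is lost.

## 5 A quantizer for every $p$

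Fix $k\in\mathbb N$ and the grid step $\varepsilon=Bd^{1/p}/k$. Given $y$ with $\|y\|_q\le B$, put
$$a_i=|y(i)|/\varepsilon,\qquad A_i=a_1+\dots+a_i,\qquad A_0=0.$$
Hölder's inequality gives $A_d\le k$. The encoder privately draws $U$ uniformly from $[0,1)$ and sets
$$n_i=\lfloor A_i+U\rfloor-\lfloor A_{i-1}+U\rfloor,\qquad Q(y)(i)=\varepsilon\,\mathrm{sign}(y(i))\,n_i .$$

**Lemma 5.1.** *On the ball $\|y\|_q\le B$, the quantizer $Q$ is unbiased and takes at most $2^k\binom{d+k}{k}$ values. Moreover,*
$$\|Q(y)-y\|_q\le \frac{Bd}{k},\qquad \mathbb E\|Q(y)-y\|_2^2\le\frac{B^2d^{2/p}}{k}.$$

*Proof.* Since $\mathbb E\lfloor a+U\rfloor=a$ for every real $a$, we have $\mathbb E n_i=a_i$, so $Q$ is unbiased.

The $n_i$ are nonnegative integers with sum $\lfloor A_d+U\rfloor\le k$. There are $\binom{d+k}k$ such vectors, and each has at most $k$ nonzero entries that need a sign.

The number $n_i-a_i$ is a difference of two fractional parts, so $|n_i-a_i|<1$. Hence $\|Q(y)-y\|_q\le\varepsilon d^{1/q}=Bd/k$. It also follows that $n_i-\lfloor a_i\rfloor$ is a Bernoulli variable with mean at most $a_i$. Thus $\operatorname{Var}n_i\le a_i$, and the mean square error is at most $\varepsilon^2k=B^2d^{2/p}/k$. ∎

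**Proof of the upper bounds in Theorem 4.1.** We send the index of $Q(\hat g(x_t))$ and run mirror descent on these unbiased estimates. It suffices to verify the hypothesis of Theorem 3.1 with $G\le4B$.

For $p\le2$, take $k=d$. Then $\|Q(y)\|_q\le2B$, and $Q$ takes at most $2^d\binom{2d}d\le2^{3d}$ values.

For $p>2$, take $k=\lfloor d^{2/p}\rfloor\ge d^{2/p}/2$. Since $\|y\|_2\le\|y\|_q\le B$, we get $\mathbb E\|Q(y)\|_2^2\le3B^2$. Two terms of the series for $e^k$ equal $k^k/k!$, so $k!\ge2(k/e)^k$. The number of bits is therefore at most
$$1+\log\frac{2^k(d+k)^k}{k!}\le k\log\Big(\frac{2ed}k+2e\Big).$$
The right side increases with $k$, and $k\le d^{2/p}$. ∎

**Remark 3** (A linear-time code). For $k=d$, encode coordinate $i$ as $n_i$ ones, a zero and a sign bit. This takes at most $3d$ bits and $O(d)$ operations, with no shared randomness.

## 6 Proofs of lower bounds

We prove one error bound with a free sparsity parameter $s$, and then set $s=d$ and $s=1$.

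**Theorem 6.1.** *Let $s\in\{1,\dots,d\}$, $\rho=s/d$ and $J=s\wedge4\ln(1+\rho2^{r-1})$. For all $p$, $r$ and $T$,*
$$\mathcal E^*(T,r,p)\ge\frac{DB\rho^{1/p}}8\left(1\wedge\sqrt{\frac d{4TJ}}\right).$$

### 6.1 The difficult instances

For $\theta\in(-1,1)^d$, generate $Z\in\{-1,0,1\}^d$ as follows. Its support $S$ is a uniformly random set of $s$ coordinates. Given $S$, the entries $Z(i)$, $i\in S$, are independent signs with means $\theta_i$. Thus $\mathbb EZ=\rho\theta$, and each $z$ with $s$ nonzero entries has probability
$$\mu_\theta(z)=\binom ds^{-1}2^{-s}\prod_{i=1}^d\big(1+\theta_iz(i)\big).$$

Define the centered noise $N$ by $N(i)=Z(i)-\theta_iZ(i)^2$. Writing $\partial_i=\partial/\partial\theta_i$ and checking the three values of $z(i)$, we find
$$(1-\theta_i^2)\,\partial_i\mu_\theta(z)=\big(z(i)-\theta_iz(i)^2\big)\,\mu_\theta(z).\tag{1}$$

Take $\mathcal X=[-b,b]^d$ with $b=D/(2d^{1/p})$, and let
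$$f_\theta(x)=-\rho Bs^{-1/q}\langle\theta,x\rangle .$$
In round $t$ the oracle returns $-Bs^{-1/q}Z_t$, where $Z_t$ is a fresh copy of $Z$. This estimate is unbiased and has $\ell_q$ norm $B$. With $h(\theta)=\mathbb E_\theta[\hat x]/b$, the expected error on $f_\theta$ equals
$$\frac{DB\rho^{1/p}}{2d}\Big(\|\theta\|_1-\langle\theta,h(\theta)\rangle\Big).\tag{2}$$

### 6.2 A bound for one message

**Lemma 6.2.** *Fix $\theta$, let $Y$ be the output of any $r$-bit channel with input $Z$, and let $M=\mathbb E[N\mid Y]$. Then $\mathbb E\|M\|_2^2\le J$.*

*Proof.* Jensen's inequality gives $\mathbb E\|M\|_2^2\le\mathbb E\|N\|_2^2\le s$.

For the other bound, fix a unit vector $u$ and put $v=\sum_{i\in S}u(i)^2$. Then $0\le v\le1$ and $\mathbb Ev=\rho$. Given $S$, the variables $N(i)$, $i\in S$, are independent and centered, and each lies in an interval of length $2$. Hoeffding's lemma therefore gives $\mathbb E[e^{\lambda\langle u,N\rangle}\mid S]\le e^{\lambda^2v/2}$ for all real $\lambda$. With $\xi$ an independent standard Gaussian,
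$$\mathbb E\big[e^{\langle u,N\rangle^2/4}\mid S\big]=\mathbb E\big[e^{\xi\langle u,N\rangle/\sqrt2}\mid S\big]\le\mathbb E\big[e^{v\xi^2/4}\mid S\big]=(1-v/2)^{-1/2}\le1+v/2 .$$
So the nonnegative convex function $\phi(t)=e^{t^2/4}-1$ satisfies $\mathbb E\,\phi(\langle u,N\rangle)\le\rho/2$ for every unit vector $u$.

For each message $y$ of positive probability, choose $u$ in the direction of $m_y=\mathbb E[N\mid Y=y]$. By Jensen's inequality,
$$\Pr(Y=y)\,\phi(\|m_y\|_2)\le\mathbb E\big[\phi(\langle u,N\rangle)\mathbf 1_{\{Y=y\}}\big]\le\rho/2 .$$
Summing over the at most $2^r$ messages and applying Jensen's inequality again, we obtain
$$e^{\mathbb E\|M\|_2^2/4}\le\mathbb E\,e^{\|M\|_2^2/4}\le1+\rho2^{r-1}.\qquad∎$$

### 6.3 Proof of Theorem 6.1

We bound the average of (2) under a prior on $\theta$ that does not depend on the protocol. We may therefore fix the seed. Then $W_t$, viewed as a channel with input $Z_t$, is determined by $Y^{t-1}$, and $\hat x$ is determined by $Y^T$.

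**Step 1. The mean output varies slowly.** A transcript $y^T$ has probability
$$P_\theta(y^T)=\prod_{t=1}^T\sum_z\mu_\theta(z)\,W_t(y_t\mid z).$$
This is a polynomial in $\theta$, and hence so is $h$. The set of transcripts of positive probability is the same for all $\theta\in(-1,1)^d$. On this set, (1) and Bayes' rule give
$$(1-\theta_i^2)\,\partial_i\ln P_\theta(Y^T)=L(i),\qquad\text{where } L=\sum_{t=1}^TM_t,\quad M_t=\mathbb E_\theta[N_t\mid Y^t],$$
and $N_t$ is the noise of $Z_t$. Consequently,
$$(1-\theta_i^2)\,|\partial_ih_i(\theta)|=\big|\mathbb E_\theta[L(i)\,\hat x(i)/b]\big|\le\mathbb E_\theta|L(i)|.$$

For fixed $\theta$, the sample $Z_t$ is independent of $Y^{t-1}$. Hence $\mathbb E_\theta[M_t\mid Y^{t-1}]=0$, so the $M_t$ are orthogonal. Lemma 6.2, applied conditionally on $Y^{t-1}$, gives $\mathbb E_\theta\|M_t\|_2^2\le J$. Thus $\mathbb E_\theta\|L\|_2^2\le TJ$, and by the Cauchy–Schwarz inequality,
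$$\sum_{i=1}^d(1-\theta_i^2)\,|\partial_ih_i(\theta)|\le\mathbb E_\theta\|L\|_1\le\sqrt{dTJ}.\tag{3}$$

**Step 2. Integration by parts.** Let $\theta$ be uniform on $(-\delta,\delta)^d$, where $\delta\le1$. Integrate by parts in each $\theta_i$, and then use $0\le\delta^2-\theta_i^2\le\delta^2(1-\theta_i^2)$ and (3):
$$\mathbb E\langle\theta,h(\theta)\rangle=\frac12\sum_{i=1}^d\mathbb E\big[(\delta^2-\theta_i^2)\,\partial_ih_i(\theta)\big]\le\frac{\delta^2}2\sqrt{dTJ}.$$
Since $\mathbb E\|\theta\|_1=d\delta/2$, the average of (2) is at least
$$\frac{DB\rho^{1/p}}4\,\delta\Big(1-\delta\sqrt{TJ/d}\Big).$$
The choice $\delta=1\wedge\sqrt{d/(4TJ)}$ proves the theorem. ∎

### 6.4 Completing the proof of Theorem 4.1

For $s=d$, the inequality $1+2^{r-1}\le2^r$ gives $J\le4(d\wedge r)$. For $s=1$, the inequality $\ln(1+x)\le x$ gives $J\le4(d\wedge2^r)/d$. Theorem 6.1 thus yields, for all $p$, $r$ and $T$,
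$$\mathcal E^*(T,r,p)\ge\frac{c_0DB}{\sqrt T}\sqrt{16T\wedge\frac d{d\wedge r}},\tag{4}$$
$$\mathcal E^*(T,r,p)\ge\frac{c_0DB\,d^{-1/p}}{\sqrt T}\sqrt{16T\wedge\frac{d^2}{d\wedge2^r}}.\tag{5}$$

Suppose that $\mathcal E^*(T,r,p)\le\mathcal U(T,p)$. Then (4) gives $16T\wedge(d/r)\le\Lambda^2/\kappa^2$. The condition $T>(32c_1\Lambda)^2$ says that $16T>\Lambda^2/\kappa^2$, so
$$r\ge\kappa^2d/\Lambda^2.$$
This is the lower bound of Part 2, and for $p>2$ it equals $(\kappa d^{1/p})^2$.

For $p>2$, (5) likewise gives $16T\wedge(d^2/2^r)\le d/\kappa^2$. If $T>(32c_1)^2d$, then $2^r\ge\kappa^2d$, that is, $r\ge2\log(\kappa d^{1/2})$. ∎

**Remark 4** (The error bounds of [1]). If $T\ge d/(6r)$, the term $16T$ can be dropped from (4). If $T\ge d^2/(4(d\wedge2^r))$, it can be dropped from both (4) and (5). The resulting statements are Theorems 2.4.4 and 2.4.5 of [1], with the constant $1/32$ in place of $1/(12\sqrt{58})$.

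## 7 Concluding remarks

The geometry enters the proof only through rescaling and the choice of two integers, $k$ for the quantizer and $s$ for the oracle. As in [1], the bounds match up to constants at $p=2$ and $p=\infty$. For other $p$, a factor of order at most $\log d$ remains between them. We have not treated the results of [1] on strongly convex functions, mean square bounded oracles, distributed mean estimation or timely source coding.
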